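\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cu}{\mathrm{C}}
\newcommand{\db}[1]{\llbracket #1\rrbracket}

\begin{document}

\title[$p$-homogeneous nilspaces and periodic extensions of cubes]{On $p$-homogeneous nilspaces and periodic extensions of cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Candela, Gonz\'alez-S\'anchez and Szegedy proved that a compact finite-rank nilspace is $p$-homogeneous if it receives a sufficiently balanced morphism from $\F_p^D$. We give a short proof of this theorem, which does not need the finite-rank assumption. Apart from one compactness argument the proof is algebraic: using a form of Newton interpolation, we show that a nilspace is $p$-homogeneous as soon as each of its $n$-cubes extends to a morphism on $\F_p^n$. This also answers a question of the same authors. The same tools give a direct proof of their structure theorem for finite $p$-homogeneous nilspaces.
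\end{abstract}
\maketitle

\section{Introduction}

\noindent Higher-order Fourier analysis studies the uniformity norms of Gowers \cite{G} and their ergodic counterparts, the seminorms of Host and Kra \cite{HK}. One approach to these norms uses the nilspaces of Antol\'in Camarena and Szegedy \cite{ACS} (see also \cite{C1,C2,GMV}). By the inverse theorem of Candela and Szegedy \cite{CS}, a bounded function with large $U^{k+1}$-norm correlates with a function that factors through a highly \emph{balanced} morphism into a $k$-step compact nilspace of finite rank. To apply this to a given family of groups, one needs to know which nilspaces can be the targets of such morphisms. For the groups $\F_p^D$ this was determined by Candela, Gonz\'alez-S\'anchez and Szegedy \cite{CGS}, who used the answer to describe the Host--Kra factors of $\F_p^\omega$-systems and to reprove the inverse theorem of Tao and Ziegler \cite{TZ}. Our purpose is to give a short proof of their result.

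Throughout, $p$ is a prime, $\Z_p=\Z/p\Z$ and $\db n=\{0,1\}^n$. For $v\in\db n$ we write $|v|=\sum_i v_i$ and $v_S=\prod_{i\in S}v_i$. A \emph{discrete-cube morphism} is a map $\db m\to\db n$ each of whose coordinates is $0$, $1$, $v_i$ or $1-v_i$. A \emph{nilspace} is a non-empty set $X$ with sets $\cu^n(X)\subset X^{\db n}$ of \emph{$n$-cubes}, subject to three axioms. First, composing a cube with a discrete-cube morphism gives a cube. Second, every map $\db1\to X$ is a cube (\emph{ergodicity}). Third, every \emph{$n$-corner}, meaning a map $\db n\setminus\{1^n\}\to X$ that is a cube on each face $\{v_i=0\}$, can be completed to a cube. The nilspace is \emph{$k$-step} if $(k+1)$-corners have only one completion. It is \emph{compact} if $X$ is a compact metrizable space and the sets $\cu^n(X)$ are closed. A \emph{morphism} is a map that sends cubes to cubes.

An abelian group $A$ with a filtration $A=A_0=A_1\supset A_2\supset\cdots$ is a nilspace whose $n$-cubes are the maps
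\[
v\mapsto\sum_{S\subset[n]}v_S\,a_S,\qquad a_S\in A_{|S|}.
\]
When $A_\ell=A$ and $A_{\ell+1}=0$ this nilspace is denoted by $\D_\ell(A)$. Thus the cubes on $\D_1(A)$ are the affine maps. We identify $\Z_p$ as a set with $[0,p-1]$.

\begin{defn}[{\cite[Definition 1.2]{CGS}}]
A nilspace $X$ is \emph{$p$-homogeneous} if, for all $n$, restriction to $[0,p-1]^n$ turns each morphism $\D_1(\Z^n)\to X$ into a morphism $\D_1(\Z_p^n)\to X$.
\end{defn}

Let $X$ be a $k$-step compact nilspace. Each set $\cu^n(X)$ carries a Haar probability measure $\mu_n$. For each $n$, fix a metric $\rho_n$ inducing the weak topology on the Borel probability measures on $\cu^n(X)$. (In \cite{CGS} these metrics are derived from a metric on $X$.) A morphism $\varphi:\D_1(\Z_p^D)\to X$ is \emph{$b$-balanced} if, for each $n\le 1/b$, the distribution of $\varphi\circ c$, for a uniformly random $n$-cube $c$ on $\D_1(\Z_p^D)$, is within $\rho_n$-distance $b$ of $\mu_n$. The following is \cite[Theorem 1.3]{CGS}, with the assumption of finite rank removed.

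\begin{theorem}\label{thm:main}
For every $k$-step compact nilspace $X$ with metrics $\rho_n$ as above, and every prime $p$, there is $b>0$ with the following property. If $X$ receives a $b$-balanced morphism from some $\D_1(\Z_p^D)$, then $X$ is $p$-homogeneous.
\end{theorem}

\noindent The proof in \cite{CGS} is an induction on $k$ with three ingredients. These are an analysis of the structure groups of $X$, a reduction to morphisms on $\Z_p^M$ with $M=p^{k+2}$, and an equidistribution theorem for such morphisms. The last of these rests on a refinement of the generalized von Neumann theorem proved in a separate paper \cite{CGS-CS}. We use none of the three. Instead we pass through a second notion from \cite{CGS}.

\begin{defn}[{\cite[Definition 3.1]{CGS}}]
A nilspace $X$ is \emph{w-$p$-homogeneous} if, for all $n$, each $n$-cube on $X$ is the restriction to $\db n$ of a morphism $\D_1(\Z_p^n)\to X$.
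\end{defn}

\noindent Balance yields this weaker property in a few lines, so the substance of Theorem \ref{thm:main} is the following algebraic fact.

\begin{theorem}\label{thm:weak}
A nilspace is $p$-homogeneous if and only if it is w-$p$-homogeneous.
\end{theorem}

\noindent This answers \cite[Question 3.4]{CGS}. The equivalence is established there for $p=2$ and for group nilspaces, and announced for $2$-step nilspaces.

Our lemmas also give a direct proof of the structure theorem \cite[Theorem 1.7]{CGS}. For $\ell\ge1$ let $H_\ell$ be the group $\Z$ with the filtration
\[
(H_\ell)_i=p^{s}\Z,\qquad s=\max\big(0,\lceil (i-\ell)/(p-1)\rceil\big).
\]
For $k\ge\ell$ let $\U_{k,\ell}=H_\ell/(H_\ell)_{k+1}$, with the quotient filtration. This is the cyclic group of order $p^{\lfloor(k-\ell)/(p-1)\rfloor+1}$ from \cite[Definition 1.6]{CGS}. A morphism $\psi$ is a \emph{fibration} if, for each corner $c$, each completion of $\psi\circ c$ is the image of a completion of $c$.

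\begin{theorem}\label{thm:structure}
Every finite $k$-step $p$-homogeneous nilspace $X$ admits a fibration $\psi:Q\to X$ from a $p$-homogeneous nilspace of the form $Q=\prod_{\ell=1}^k\U_{k,\ell}^{\,a_\ell}$. Moreover, each morphism $\D_1(\Z_p^n)\to X$ equals $\psi\circ g$ for some morphism $g:\D_1(\Z_p^n)\to Q$.
\end{theorem}

\noindent The original proof builds $\psi$ by induction on $k$, lifting translations in order to split a sequence of extensions. Here $\psi$ is constructed in one step.

Several of the ideas below come from earlier work. The induction in Proposition \ref{prop:key} is modelled on \cite[Lemma 3.6]{CGS}, which treats coset nilspaces $G/\Gamma$ by multiplying a polynomial map by factors $h^{\binom tj}$ and using that $p$ divides $\binom pj$. The new point is that such corrections can be made in any nilspace, with no group available. Lemma \ref{lem:weight} is a counterpart of the result on $p$-th powers of translations in \cite[Proposition 3.11]{CGS}. The extension of morphisms by means of maximal cubes comes from \cite[Appendix A]{CGS}, and we add degrees to that construction. That finite nilspaces are images of products of the nilspaces $\D_\ell(\Z)$ is due to Szegedy \cite[Theorem 6]{Sz}, and the lifting properties of these products are developed in \cite{CGS-free}.

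None of these results is assumed. The only external input to the three theorems is the construction of the measures $\mu_n$ in \cite[\S2.2]{C2}. Theorems \ref{thm:main} and \ref{thm:weak} are proved in Section \ref{sec:main}, and Theorem \ref{thm:structure} in Section \ref{sec:structure}. Section \ref{sec:further} shows that only cubes of dimension $k$ matter in Theorem \ref{thm:main}. Two lemmas on general nilspaces are proved in Appendix \ref{app}.

\section{From balanced morphisms to $p$-homogeneity}\label{sec:main}

\noindent After some notation, we state three propositions and deduce Theorems \ref{thm:main} and \ref{thm:weak} from them. Each proposition is then proved in its own subsection.

Fix a nilspace $X$. For $d\ge0$ let $X^{[d]}$ be the set $\cu^d(X)$, where a map $\db n\to X^{[d]}$ is declared to be a cube if the corresponding map $\db{n+d}\to X$ is a cube. These spaces need not be ergodic. \emph{The letter $Y$ always denotes one of the spaces $X^{[d]}$.} Note that $X^{[0]}=X$ and that $Y^{[e]}=X^{[d+e]}$ is again such a space.

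For $r\ge1$ and $y,y'\in Y$, write $y\equiv_r y'$ if the map on $\db r$ with value $y'$ at $1^r$ and value $y$ elsewhere is a cube. (On $X$ this is the relation usually denoted by $\sim_{r-1}$.) Clearly $\equiv_{r+1}$ implies $\equiv_r$, and morphisms preserve $\equiv_r$. On a $k$-step nilspace $\equiv_{k+1}$ is equality. On a filtered abelian group $A$ the relation $\equiv_r$ is congruence modulo $A_r$.

The next two lemmas do not involve $p$. The first is standard.

\begin{lemma}\label{lem:basic}
Corners on $Y$ can be completed, and each $\equiv_r$ is an equivalence relation on $Y$. If two $r$-cubes on $Y$ agree outside $1^r$, then their values at $1^r$ are related by $\equiv_r$.
\end{lemma}

\begin{lemma}\label{lem:ext}
Let $F=\prod_{i=1}^n\D_{\ell_i}(\Z)$, with standard basis $e_1,\dots,e_n$.
\begin{enumerate}
\item[(i)] Every $n$-cube on $X$ extends to a morphism $\D_1(\Z^n)\to X$.
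\item[(ii)] If $g:\D_1(\Z)\to Y$ is a morphism and $g(j)\equiv_j y$, then there is a morphism $\Phi:\D_1(\Z)\times\D_j(\Z)\to Y$ with $\Phi(\cdot,0)=g$ and $\Phi(j,1)=y$.
\item[(iii)] If $x_0\equiv_{\ell_i}x_i$ in $X$ for all $i$, then there is a morphism $f:F\to X$ with $f(0)=x_0$ and $f(e_i)=x_i$ for all $i$.
\item[(iv)] Every morphism $F\to X$ lifts through every fibration $X'\to X$.
\end{enumerate}
\end{lemma}

\noindent All four parts are instances of one construction, in which the values are chosen one at a time by completing corners (Lemma \ref{lem:general}). Parts (iii) and (iv) are needed only in Section \ref{sec:structure}.

The two notions of homogeneity will be linked by the following one-variable condition.

\begin{defn}
For $r\ge1$, we say that $X$ has property $(P_r)$ if $g(0)\equiv_r g(p)$ for every $d\ge0$ and every morphism $g:\D_1(\Z)\to X^{[d]}$.
\end{defn}

\begin{proposition}\label{prop:compact}
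If $X$ is a $k$-step compact nilspace that is not w-$p$-homogeneous, then there is $b>0$ such that, for all $D$, no morphism $\D_1(\Z_p^D)\to X$ is $b$-balanced.
\end{proposition}

\begin{proposition}\label{prop:key}
Every w-$p$-homogeneous nilspace has property $(P_p)$.
\end{proposition}

\begin{proposition}\label{prop:close}
Every nilspace with property $(P_p)$ is $p$-homogeneous.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:weak}]
Propositions \ref{prop:key} and \ref{prop:close} show that w-$p$-homogeneity implies $p$-homogeneity. For the converse, extend a given $n$-cube to $\Z^n$ by Lemma \ref{lem:ext}(i) and restrict to $[0,p-1]^n$. This proves Theorem \ref{thm:weak}. Theorem \ref{thm:main} is then the contrapositive of Proposition \ref{prop:compact}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:compact}}\hfill\\
We use that $\mu_n$ has full support; compare \cite[Proposition 2.2.11]{C2}. Indeed, $\cu^n(X)$ is the top of a finite tower of principal bundles over a point, with compact abelian groups. At each level the Haar measure is invariant under the group and projects to the Haar measure of the level below \cite[\S2.2]{C2}. Its support is therefore a union of fibers projecting onto the support below, and so is everything by induction.

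Let $E_n\subset\cu^n(X)$ be the set of restrictions to $\db n$ of morphisms $\D_1(\Z_p^n)\to X$. By assumption $E_n\ne\cu^n(X)$ for some $n\ge1$. These morphisms form a closed subset of $X^{\Z_p^n}$, so $E_n$ is compact. Hence the probability measures concentrated on $E_n$ form a weakly closed set $K$. As $\mu_n$ has full support, $\delta:=\rho_n(\mu_n,K)>0$.

Every $n$-cube $c$ on $\D_1(\Z_p^D)$ extends to an affine map $\Z_p^n\to\Z_p^D$. So for any morphism $\varphi:\D_1(\Z_p^D)\to X$ we have $\varphi\circ c\in E_n$, and the distribution of $\varphi\circ c$ lies in $K$. Thus any positive $b<\min(\delta,1/n)$ will do.\qed

\subsection{Proof of Proposition \ref{prop:key}}\hfill\\
Property $(P_r)$ says that multiplying a direction of degree $1$ by $p$ raises its degree by $r-1$. We first observe that the same then holds in every degree.

\begin{lemma}\label{lem:weight}
Suppose that $X$ has property $(P_r)$. Let $f:A\to Y$ be a morphism from a filtered abelian group, and let $a\in A_j$ with $j\ge1$. Then
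\[
x\mapsto\big(v\mapsto f(x+p\,v_1\cdots v_{j+r-1}\,a)\big)
\]
is a morphism $A\to Y^{[j+r-1]}$. In particular $f(x)\equiv_{j+r-1}f(x+pa)$ for all $x\in A$.
\end{lemma}

\begin{proof}
Let $c\in\cu^e(A)$. For $t\in\Z$ let $g(t)\in Y^{[e+j-1]}$ be the cube
\[
(w,u)\mapsto f\big(c(w)+t\,u_1\cdots u_{j-1}\,a\big).
\]
If $t$ is replaced by an affine function of further variables, then $a$ is multiplied by a polynomial of degree at most $j$, and we again have a cube. So $g$ is a morphism on $\D_1(\Z)$. The relation $g(0)\equiv_r g(p)$ now states that $f\big(c(w)+p\,u_1\cdots u_{j-1}\,v_1\cdots v_r\,a\big)$ is a cube in the variables $(w,u,v)$, as required.
\end{proof}

Let $X$ be w-$p$-homogeneous. Property $(P_1)$ holds because $(0,p)$ is a $1$-cube on $\D_1(\Z)$. We assume $(P_r)$, where $r<p$, and prove $(P_{r+1})$.

Let $g:\D_1(\Z)\to Y=X^{[d]}$ be a morphism. The pair $(g(0),g(1))$ is a $(d+1)$-cube on $X$, so it extends to a morphism on $\D_1(\Z_p^{d+1})$. Restricting this to $\db d\times\Z_p$ gives a $p$-periodic morphism $g_1:\D_1(\Z)\to Y$ that agrees with $g$ on $\{0,1\}$. In particular $g_1(p)=g(0)$.

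We now correct $g_1$ at one point after another, as in Newton interpolation. For $j=2,\dots,p-1$ we construct morphisms $g_j:\D_1(\Z)\to Y$ such that
\begin{equation}\label{eq:interp}
g_j=g\ \text{ on }[0,j],\qquad g_{j-1}(p)\equiv_{r+1}g_j(p).
\end{equation}
Suppose that $g_{j-1}$ has been constructed. The $j$-cubes $g_{j-1}(|v|)$ and $g(|v|)$ agree outside $1^j$, so $g_{j-1}(j)\equiv_j g(j)$ by Lemma \ref{lem:basic}. Lemma \ref{lem:ext}(ii) gives a morphism $\Phi:\D_1(\Z)\times\D_j(\Z)\to Y$ with $\Phi(\cdot,0)=g_{j-1}$ and $\Phi(j,1)=g(j)$. Put
\[
g_j(t)=\Phi\Big(t,\binom tj\Big).
\]
This is a morphism, since $\binom tj$ is an integer-valued polynomial of degree $j$. It agrees with $g$ on $[0,j]$, since $\binom tj$ vanishes on $[0,j-1]$ and equals $1$ at $j$. Finally, $p$ divides $\binom pj$, so Lemma \ref{lem:weight} applies to $\Phi$ with $a=\big(0,\frac1p\binom pj\big)$ and gives
\[
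g_{j-1}(p)=\Phi(p,0)\ \equiv_{j+r-1}\ \Phi\Big(p,\binom pj\Big)=g_j(p).
\]
As $j\ge2$, this proves \eqref{eq:interp}.

The $p$-cubes $g_{p-1}(|v|)$ and $g(|v|)$ agree outside $1^p$, so $g_{p-1}(p)\equiv_p g(p)$. Since $p\ge r+1$, we conclude that
\[
g(0)=g_1(p)\equiv_{r+1}\cdots\equiv_{r+1}g_{p-1}(p)\equiv_{r+1}g(p).
\]
This proves $(P_{r+1})$, and $(P_p)$ follows by induction.\qed

\subsection{Proof of Proposition \ref{prop:close}}\hfill\\
Under $(P_p)$, a morphism automatically preserves many more cubes than it is required to.

\begin{lemma}\label{lem:H}
If $X$ has property $(P_p)$, then every morphism $\prod_{i=1}^n\D_{\ell_i}(\Z)\to X$ is also a morphism $\prod_{i=1}^nH_{\ell_i}\to X$.
\end{lemma}

\begin{proof}
For a filtered abelian group $A$, let $A'$ be the same group with the filtration $A'_i=A_i+pA_{i-p+1}$, where $A_i=A$ for $i\le0$. We claim that every morphism $f:A\to X$ is a morphism $A'\to X$.

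A cube on $A'$ has the form $c(v)+\sum_S p\,v_S\,a_S$, where $c$ is a cube on $A$ and $a_S\in A_{j_S}$ with $j_S=\max(1,|S|-p+1)$. Apply Lemma \ref{lem:weight} with $r=p$ once for each $S$, each time to the morphism produced by the previous application. This shows that $f\big(c(v)+\sum_Sp\,m_S\,a_S\big)$ is a cube, where the $m_S$ are monomials of degree $j_S+p-1$ in disjoint sets of new variables. As $|S|\le j_S+p-1$, we can turn each $m_S$ into $v_S$ by substituting the $v_i$ and the constant $1$ for the new variables. This proves the claim.

After $N$ repetitions of $A\mapsto A'$, the $i$-th subgroup is $\sum_{s=0}^Np^sA_{i-s(p-1)}$. For $A=\prod\D_{\ell_i}(\Z)$ and $N\ge m$, this filtration agrees with that of $\prod H_{\ell_i}$ up to index $m$. Hence $f$ maps the $m$-cubes of $\prod H_{\ell_i}$ to cubes, for every $m$.
\end{proof}

Let $\sigma(t)\in[0,p-1]$ be the residue of $t$ modulo $p$. Then $\sigma$ is a morphism $\D_1(\Z)\to H_1$. This is the familiar computation behind non-classical polynomials \cite{TZ}, and we recall it. Let $T$ be the shift by $1$ and let $\Delta=T-1$. The coefficient of $v_S$ in $\sigma(x+\sum h_iv_i)$ is the value at $x$ of $\prod_{i\in S}(T^{h_i}-1)\sigma$, and this operator is a multiple of $\Delta^{|S|}$ in $\Z[T,T^{-1}]$. So it suffices to show that $p^{s+1}$ divides $\Delta^m\sigma$ when $m=2+s(p-1)$ and $s\ge0$. For $s=0$ this holds because $\Delta\sigma$ takes only the values $1$ and $1-p$. The inductive step follows from $(1+\Delta)^p\sigma=\sigma$, which gives
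\[
\Delta^{m+p-1}\sigma=-\sum_{j=1}^{p-1}\binom pj\Delta^{m+j-1}\sigma .
\]

Now let $f:\D_1(\Z^n)\to X$ be a morphism. By Lemma \ref{lem:H} it is a morphism on $H_1^n$. Hence $x\mapsto f(\sigma(x_1),\dots,\sigma(x_n))$ is a morphism on $\D_1(\Z^n)$. Every cube on $\D_1(\Z_p^n)$ lifts to $\D_1(\Z^n)$, so $f|_{[0,p-1]^n}$ is a morphism on $\D_1(\Z_p^n)$.\qed

\section{The structure theorem}\label{sec:structure}

\noindent In this section we prove Theorem \ref{thm:structure}. The idea is to give $Q$ one generator of degree $\ell$ for each point in the $\equiv_\ell$-class of a base point of $X$.

\begin{proof}[Proof of Theorem \ref{thm:structure}]
By Theorem \ref{thm:weak} and Proposition \ref{prop:key}, $X$ has property $(P_p)$.

\smallskip
\noindent\textbf{Step 1: the morphism.} Fix $x_0\in X$, and let $I$ be the finite set of pairs $(\ell,x)\in[k]\times X$ with $x_0\equiv_\ell x$. By Lemma \ref{lem:ext}(iii) there is a morphism $f:\prod_{(\ell,x)\in I}\D_\ell(\Z)\to X$ with $f(0)=x_0$ and $f(e_{(\ell,x)})=x$. By Lemma \ref{lem:H}, $f$ is a morphism on $\prod_{(\ell,x)\in I}H_\ell$. Since $\equiv_{k+1}$ is equality on $X$, the map $f$ is constant on cosets of the $(k+1)$-th subgroup of this product. It therefore induces a morphism
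\[
\psi:Q:=\prod_{(\ell,x)\in I}\U_{k,\ell}\to X.
\]
Write $Q_m$ for the $m$-th subgroup in the filtration of $Q$.

\smallskip
\noindent\textbf{Step 2: $\psi$ is a fibration.} We claim that if $m\in[k]$, $y\in Q$ and $\psi(y)\equiv_m x$, then $\psi(y+a)\equiv_{m+1}x$ for some $a\in Q_m$. Consider the map on $(\db m\times\db1)\setminus\{1^{m+1}\}$ given by
\[
c(1^m,0)=x,\qquad c(v,0)=\psi(y),\quad c(v,1)=x_0\quad(v\ne1^m).
\]
It is a corner, by ergodicity and the assumption on $x$. Complete it with a value $x'$. The face $\db m\times\{1\}$ shows that $(m,x')\in I$. Let $a\in Q_m$ be the corresponding generator, so that $\psi(a)=x'$. The cube
\[
(v,w)\mapsto\psi\big((1-w)y+v_1\cdots v_m\,a\big)
\]
agrees with the completed $c$ except at $(1^m,0)$, where its value is $\psi(y+a)$. After reflecting the last coordinate, Lemma \ref{lem:basic} gives the claim.

Applying the claim for $m,m+1,\dots,k$ in turn, we find that $\psi(y)\equiv_m x$ implies $x\in\psi(y+Q_m)$. This also holds trivially for $m>k$, and the case $m=1$ shows that $\psi$ is surjective. Now take an $m$-corner on $Q$, and let $x$ be a value completing its image in $X$. Complete the corner on $Q$ with any value $y$. Then $\psi(y)\equiv_m x$ by Lemma \ref{lem:basic}, so $x=\psi(y+a)$ with $a\in Q_m$. The value $y+a$ gives the required completion.

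\smallskip
\noindent\textbf{Step 3: lifting.} We check that $Q$ has property $(P_p)$. Let $g:\D_1(\Z)\to Q^{[d]}$ be a morphism, and let $M_j$ be the group of maps $w\mapsto\sum_{S\subset[d]}w_Sa_S$ with $a_S\in Q_{|S|+j}$. Expanding the cube $g(|v|)$, $v\in\db j$, shows that $\Delta^jg(0)\in M_j$. Since $pQ_i\subset Q_{i+p-1}$, we have $pM_j\subset M_p$ for $j\ge1$. Hence
\[
g(p)-g(0)=\sum_{j=1}^p\binom pj\Delta^jg(0)\in M_p,
\]
which means that $g(0)\equiv_p g(p)$. So $Q$ is $p$-homogeneous by Proposition \ref{prop:close}.

Finally, view a given morphism $\D_1(\Z_p^n)\to X$ as a periodic morphism on $\D_1(\Z^n)$, and lift it to $Q$ by Lemma \ref{lem:ext}(iv). The restriction of this lift to $[0,p-1]^n$ is the required morphism $\D_1(\Z_p^n)\to Q$.
\end{proof}

\section{Further consequences}\label{sec:further}

\noindent The proof of Proposition \ref{prop:key} also shows which dimension is relevant in Theorem \ref{thm:main}.

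\begin{proposition}\label{prop:k}
A $k$-step nilspace $X$ is $p$-homogeneous provided that each of its $k$-cubes extends to a morphism $\D_1(\Z_p^k)\to X$.
\end{proposition}

\begin{proof}
Cubes of dimension less than $k$ also extend, as one sees by adding dummy variables. Assume $(P_r)$ with $r<p$. For a given $d$, the proof of Proposition \ref{prop:key} only extends cubes of dimension $d+1$. It therefore gives the conclusion of $(P_{r+1})$ for $d\le k-1$.

For general $d$ and $g:\D_1(\Z)\to X^{[d]}$, we must show that $(w,v)\mapsto g(p\,v_1\cdots v_{r+1})(w)$ is a cube. In a $k$-step nilspace it suffices to check this on faces of dimension at most $k+1$. (Argue by induction on the dimension: complete the corner, and use uniqueness on a $(k+1)$-face through the top vertex.) If at most one $v_i$ varies on the face, we get a cube because $g$ is a morphism. Otherwise at most $k-1$ of the $w_i$ vary, and we get a cube by the case $d\le k-1$. So $(P_p)$ holds by induction, and Proposition \ref{prop:close} applies.
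\end{proof}

\noindent Thus one can take $n=k$ in the proof of Proposition \ref{prop:compact}. In particular, if $X$ is finite then the balance of $\varphi$ in Theorem \ref{thm:main} can be replaced by the condition that every $k$-cube on $X$ is the image of a cube under $\varphi$.

\begin{remark}
The description of the structure groups, which is the first step of the proof in \cite{CGS}, is now a consequence. Let $X$ be $k$-step and $p$-homogeneous, let $x\in X$, and let $z$ lie in the $k$-th structure group (see \cite[Theorem 3.2.19]{C1}). Then $t\mapsto x+tz$ is a morphism $\D_k(\Z)\to X$. Lemma \ref{lem:weight} gives $x\equiv_{k+p-1}x+pz$, so $pz=0$. The canonical factors of $X$ inherit w-$p$-homogeneity, since their cubes are images of cubes on $X$. So all structure groups have exponent dividing $p$. If $X$ is compact of finite rank, it is therefore finite, and Theorem \ref{thm:structure} applies to it.
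\end{remark}

\appendix
\section{Two lemmas on general nilspaces}\label{app}

\noindent The arguments for Lemma \ref{lem:basic} are the usual ones (see \cite{ACS}, \cite[Chapter 3]{C1}, \cite[\S6]{GMV}). We include them because $Y$ need not be ergodic.

\begin{proof}[Proof of Lemma \ref{lem:basic}]
An $n$-corner on $Y=X^{[d]}$ is a map $\db d\times(\db n\setminus\{1^n\})\to X$. Fill in the points $(w,1^n)$ in order of increasing $|w|$, each time completing the corner on $\{w':w'\le w\}\times\db n$. This completes the corner on $Y$.

Next, if $(y_0,y_1)$ and $(y_1,y_2)$ are $1$-cubes on $Y$, then so is $(y_0,y_2)$. Indeed, complete the $2$-corner with values $y_1,y_0,y_2$ at $00,10,01$, and restrict to $\{10,01\}$. Applying this in $Y^{[r-1]}$, one coordinate at a time, we see the following: if $\tau:\{0,1,2\}^r\to Y$ is a cube on each of the $2^r$ unit subcubes, then $v\mapsto\tau(2v)$ is a cube.

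Let $c,c'$ be $r$-cubes that agree outside $1^r$. Put $\tau(x)=c(|x_1-1|,\dots,|x_r-1|)$, except that $\tau(2,\dots,2)=c'(1^r)$. On each unit subcube, $\tau$ is either $c'$ or a reflection of $c$. So $v\mapsto\tau(2v)$ is a cube, which says that $c(1^r)\equiv_r c'(1^r)$.

In particular, $y\equiv_r y'$ and $y\equiv_r y''$ imply $y'\equiv_r y''$. As $\equiv_r$ is reflexive, it is an equivalence relation.
\end{proof}

We turn to Lemma \ref{lem:ext}. Let $F=\prod_{i=1}^n\D_{\ell_i}(\Z)$, and let $B=\prod_i[a_i,b_i]\subset\Z^n$ be a box. The \emph{maximal cube} $q_B$ is the cube on $F$ whose $i$-th coordinate is $a_i$ plus a sum of $b_i-a_i$ monomials of degree $\ell_i$, with each variable occurring exactly once in $q_B$. A \emph{variant} of $q_B$ is obtained by replacing some of these monomials $m$ by $1-m$. Call a $Y$-valued map $f$ \emph{good on $B$} if $f\circ q_B$ is a cube. We make three observations.

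\begin{enumerate}
\item[(a)] \emph{If $f\circ q$ is a cube for one variant $q$ of $q_B$, then it is a cube for all of them.} View $f\circ q$ as a function of the $\ell_i$ variables of one monomial $m$, with values in some $Y^{[e]}$. It equals some $y$ when $m=0$ and some $y'$ when $m=1$, and $y\equiv_{\ell_i}y'$. Exchanging $m$ and $1-m$ exchanges $y$ and $y'$, and $\equiv_{\ell_i}$ is symmetric.
\item[(b)] \emph{If $f$ is good on $B$, then it is good on every box contained in $B$.} Set the variables of suitable monomials all to $0$ or all to $1$.
\item[(c)] \emph{If $f$ is good on all boxes, then it is a morphism on $F$.} Since $-m=(1-m)-1$, the $i$-th coordinate of any cube on $F$ is a constant plus a sum of terms $m$ or $1-m$, with $m$ a monomial of degree at most $\ell_i$. So the cube is a variant of some $q_B$ composed with a discrete-cube morphism, and (a) applies.
\end{enumerate}

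List the integers as $0,1,-1,2,-2,\dots$. The terms up to and including $t$ form an interval $J(t)$ having $t$ as an endpoint. For $z\in\Z^n$ put $B_z=\prod_iJ(z_i)$. If $z'\in B_z\setminus\{z\}$, then $B_{z'}$ is a proper subset of $B_z$.

\begin{lemma}\label{lem:general}
Let $S\subset\Z^n$ be non-empty and let $f:S\to Y$. Suppose that for each $z\in S$ we have $B_z\subset S$ and $f$ is good on $B_z$. Then $f$ extends to a morphism $F\to Y$. If moreover $\psi:Y\to W$ is a fibration and $h:F\to W$ is a morphism with $\psi\circ f=h$ on $S$, then the extension can be chosen to satisfy $\psi\circ f=h$ on $F$.
\end{lemma}

\begin{proof}
We define $f$ at the points $z\notin S$ in order of increasing $|B_z|$, making $f$ good on $B_z$ each time. Note that $z\neq0$. Let $q$ be the variant of $q_{B_z}$ in which $m$ is replaced by $1-m$ exactly in the coordinates $i$ with $z_i<0$. Then $q$ takes the value $z$ at the top vertex only, so $f\circ q$ is already defined at all other vertices.

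Setting one variable to $0$ kills one monomial, say in coordinate $i$. Up to dummy variables, what remains is a variant of $q_{B_{z'}}$, where $z'$ is obtained from $z$ by replacing $z_i$ with its predecessor in the list. By (a), $f\circ q$ is therefore a corner. Complete it, choosing a completion above the cube $h\circ q$ if $\psi$ and $h$ are given, and let $f(z)$ be the new value. By (a) again, $f$ is good on $B_z$.

Every box lies in some $B_z$, so the resulting map is a morphism by (b) and (c).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ext}]
We apply Lemma \ref{lem:general}. For (i), take all $\ell_i=1$ and $S=\db n$. For (ii), take degrees $(1,j)$ and $S=(\Z\times\{0\})\cup\{(0,1)\}$, with $f(t,0)=g(t+j)$ and $f(0,1)=y$. Goodness on $B_{(0,1)}$ is exactly the hypothesis $g(j)\equiv_j y$, and we put $\Phi(t,s)=f(t-j,s)$. For (iii), take $S=\{0,e_1,\dots,e_n\}$. For (iv), take $Y=X'$ and $S=\{0\}$, using that fibrations are surjective.
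\end{proof}

\end{document}
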